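\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\step}[1]{\smallskip\noindent Step #1.}

\begin{document}

\title[Sums of eta-quotients]{Modular forms as sums of eta-quotients\\
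\vspace{0.2cm}
{\footnotesize (Ono's problem and the inversion of the eta map)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Quotients of Dedekind's eta function are among the oldest and most explicit modular forms. In 2004, Ono asked which spaces of modular forms they generate. We show that a non-zero modular form of integral or half-integral weight for $\Gamma_0(N)$ with character $\chi$ is a linear combination of eta-quotients if and only if $\chi$ is real, and that eta-quotients of level $\lcm(4,N)$ suffice. The eta-quotients are allowed a pole at the cusp $\infty$; in large weight no pole is needed. When the level has to remain equal to $N$, we decide the question for all $N$ divisible by $2,3,5,7$ or $13$, and we answer it positively for a set of levels of density one. The proofs rest on an inversion theorem, which recovers a cyclic chain of lattices from the values of eta-quotients. Earlier work is discussed in \S9.

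\tableofcontents

\section{Introduction}

Every modular form for $\SL_2(\Z)$ is a linear combination of eta-quotients of level $4$. Ono \cite[Problem 1.68]{On} asked for all spaces of modular forms with a property of this kind. The question has been studied in two forms. Kilford \cite{Ki} allows the level of the eta-quotients to be raised, as in Ono's example. He obtains linear combinations for some groups of level at most $7$, and only rational functions of eta-quotients for a general $\Gamma_0(N)$. Rouse and Webb \cite{RW} keep the level fixed, and obtain linear combinations for most composite $N\le300$ without elliptic points by computation. We treat both forms. We first describe the contents of the sections.

\smallskip
In \S2 the eta-quotients of weight $0$ for $\Gamma_0(N)$ are collected into one morphism $\Phi_N$ from the open modular curve $Y_0(N)$ to an algebraic torus, the {\it eta map}. They span all regular functions on $Y_0(N)$ exactly when $\Phi_N$ is a closed embedding, and then we call the level $N$ {\it good}.

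\smallskip
The inversion of the eta map occupies \S\S3--5. A point of $Y_0(N)$ is a chain of lattices. In \S3 we show that two chains with the same $j$-invariants and the same discriminants differ at most by a rotation of one end of the chain. Suitable roots of discriminants detect this rotation, apart from an explicit family of {\it exceptional} levels. Consequently, every non-exceptional multiple of a good level is good. In \S4 we construct double points of $\Phi_N$ for all exceptional levels and determine the good prime powers. In \S5 we prove that almost all levels are good.

\smallskip
In \S6 we extend the embedding over the cusps, and deduce that holomorphic eta-quotients suffice in large weight. In \S7 we show that the restriction to large weight is necessary.

\smallskip
The answers to Ono's problem are drawn in \S8. Together with Theorem \ref{fixedweight}, they contain the following statements.

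\smallskip
(1) {\it A non-zero modular form of integral or half-integral weight, level $N$ and character $\chi$ is a linear combination of eta-quotients if and only if $\chi^2=1$. The eta-quotients can be chosen of level $\lcm(4,N)$ with a pole at most at $\infty$, and holomorphic if the weight is large in terms of $N$.}

(2) {\it Let $N$ be divisible by $2,3,5,7$ or $13$. All modular forms of even weight for $\Gamma_0(N)$ are linear combinations of eta-quotients of level $N$ if and only if $\Gamma_0(N)$ has no elliptic points. For these $N$, and also for all $N$ in a set of density one, holomorphic eta-quotients span $M_k(\Gamma_0(N))$ for every large even $k$.}

(3) {\it For a fixed even $k\ge2$, holomorphic eta-quotients of level $N$ span $M_k(\Gamma_0(N))$ for only finitely many $N$.}

\smallskip
Statement (1) settles the first form of the problem completely. For the second form, a set of levels of density zero remains undecided (see \S9).

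\section{Eta-quotients and the eta map}

Let $\HH$ be the upper half plane, $\ee(x)=\exp(2\pi ix)$, $q=\ee(z)$ and $T=\sm1101$. We use the functions
\[
\eta=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad \Delta=\eta^{24},\qquad \theta=\sum_{n\in\Z}q^{n^2},
\]
and the modular invariant $j$. For these four functions a subscript means rescaling, e.g.\ $\eta_\delta(z)=\eta(\delta z)$.

An {\it eta-quotient of level $N$} is a product $\prod_{\delta\mid N}\eta_\delta^{r_\delta}$ with $r_\delta\in\Z$. The level need not be minimal. The exponents are determined by the function, and its weight is $\frac12\sum r_\delta$. It has neither zeros nor poles in $\HH$, and it is called {\it holomorphic} if it has no pole at the cusps. For instance, $\theta=\eta_2^5\eta^{-2}\eta_4^{-2}$ is holomorphic. A {\it sum of eta-quotients} means a finite $\C$-linear combination of them.

We write $M_k(N,\chi)$ for the space of modular forms of weight $k\in\frac12\Z$ for $\Gamma_0(N)$ with Dirichlet character $\chi$, and $M_k^!(N,\chi)$ if poles at the cusps are allowed. A trivial character is omitted. If $k\notin\Z$, then $4\mid N$ and we follow Shimura \cite{Sh}. Let $\chi_d$ be the real character attached to $\Q(\sqrt d)$. The following is classical (\cite{Ne}, \cite{Sh}, \cite[Chap.~1]{On}).

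\begin{fact}\label{newman}
{\rm 1.} An eta-quotient of level $N$ and integral weight $k$ with
\[
\sum_{\delta\mid N}\delta r_\delta\equiv\sum_{\delta\mid N}\frac N\delta r_\delta\equiv0\pmod{24}
\]
belongs to $M_k^!(N,\chi_s)$, where $s=(-1)^k\prod\delta^{r_\delta}$.

{\rm 2.} We have $\theta_d\in M_{1/2}(4d,\chi_d)$, $\theta^2\in M_1(4,\chi_{-1})$ and $\eta_{24d}\in M_{1/2}(576d,\chi_{3d})$. Hence every eta-quotient $g$ of level $N$ and weight $k$ satisfies $g(24z)\in M_k^!(576N,\chi)$ for a real character $\chi$.
\end{fact}

An eta-quotient of level $N$ transforms under $\Gamma_0(N)$ with some multiplier system, and forms with different weights or multiplier systems are linearly independent. So, if an element of $M_k^!(N,\chi)$ is a sum of eta-quotients of level $N$, the terms outside $M_k^!(N,\chi)$ can be dropped.

Let $R(N):=M_0^!(N)$ be the coordinate ring of the smooth affine curve $Y_0(N)=\Gamma_0(N)\backslash\HH$. Let $U(N)$ be the group of eta-quotients of level $N$ lying in $R(N)$, and let $A(N)\subset R(N)$ be the subalgebra spanned by $U(N)$. Note that
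\begin{equation}\label{rescale}
u\in U(M),\quad \delta M\mid N\qquad\Longrightarrow\qquad u(\delta z)\in U(N).
\end{equation}

\begin{definition}
The {\it eta map} of level $N$ is the evaluation morphism
\[
\Phi_N\ :\ Y_0(N)\longrightarrow \operatorname{Hom}(U(N),\C^\times).
\]
A level $N>1$ is called {\it good} if $A(N)=R(N)$.
\end{definition}

\begin{fact}\label{criterion}
For $N>1$, $R(N)$ is a finite $A(N)$-module. The level $N$ is good if and only if $\Phi_N$ is injective and its differential vanishes nowhere.
\end{fact}

\begin{proof}
Let $p\mid N$ be prime. The function $u=\Delta_p/\Delta\in U(N)$ has a zero at one cusp of $X_0(p)$ and a pole at the other. Thus $Y_0(N)$ is the full inverse image of $\C^\times$ under $u:X_0(N)\to\mathbb{P}^1$, and $R(N)$ is finite over $\C[u^{\pm1}]$. A finite morphism of complex varieties is a closed embedding if and only if it is injective on points and on tangent spaces.
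\end{proof}

\begin{fact}\label{small}
The levels $2,3,4,5,7,8,9,13,25$ and $27$ are good.
\end{fact}

\begin{proof}
The functions in Table 1 belong to $U(N)$ by Fact \ref{newman}. In the first two rows, $X_0(N)$ has genus $0$ and the function is the classical Hauptmodul (see \cite{Ma}). The curve $X_0(27)$ has genus $1$. By Ligozat's formula, recalled in \eqref{order}, the two functions in the last row have their only pole at $\infty$, of order $2$ and $3$. So they embed $X_0(27)\setminus\{\infty\}$.
\end{proof}

\[
\begin{array}{c|c}
N&\text{coordinates on }Y_0(N)\\ \hline
2,3,4,5,7,9,13,25&\rule{0pt}{14pt}(\eta/\eta_N)^{24/(N-1)}\\[2pt]
8&\eta^4\eta_4^2/(\eta_2^2\eta_8^4)\\[2pt]
27&\eta_9^4/(\eta_3\eta_{27}^3),\quad \eta_3^3/\eta_{27}^3
\end{array}
\]
\centerline{Table 1:\quad Ten good levels}

\section{Chains of lattices and inversion of the eta map}

A point of $Y_0(N)$ is the homothety class of a pair of lattices $L_1\supset L_N$ in $\C$ with cyclic quotient of order $N$. For $d\mid N$, let $L_d$ be the intermediate lattice of index $d$ in $L_1$. We call $(L_d)_{d\mid N}$ a {\it chain}. To $z\in\HH$ corresponds the chain $L_d=\Z dz+\Z$. For $k\in\Z$, an element of $M_k^!(N)$ is a function of chains, homogeneous of degree $-k$. In this language $j_d=j(L_d)$ and $\Delta_d=\Delta(L_d)$.

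Put $\rho=\ee(1/3)$. The group $\Gamma_0(N)$ has an elliptic point of order $2$ (resp.\ $3$) if and only if $\Z[i]$ (resp.\ $\Z[\rho]$) has an ideal with cyclic quotient of order $N$. Equivalently, $x^2+1$ (resp.\ $x^2-x+1$) has a root modulo $N$ (\cite[\S3.7]{DS}).

\begin{definition}
A level $N$ is {\it exceptional} if $\Gamma_0(N)$ has an elliptic point and $N$ is divisible either by $125$ or by the square of a prime $\ell\ge7$.
\end{definition}

In particular, no multiple of $4$ and no squarefree level is exceptional.

\begin{theorem}\label{rigid}
Suppose that $N$ is not exceptional. If $x,x'\in Y_0(N)$ satisfy $\Phi_N(x)=\Phi_N(x')$ and $j_d(x)=j_d(x')$ for all $d\mid N$, then $x=x'$.
\end{theorem}

\begin{proof}
We assume $x\ne x'$ and reach a contradiction in four steps.

\step1 Represent $x,x'$ by chains $(L_d)$, $(L'_d)$. As the $j$-invariants agree, we have $L'_d=\zeta_dL_d$ with $\zeta_d\in\C^\times$, and we may arrange $\zeta_1=1$. Since $\Delta_d/\Delta\in U(N)$, we get $\zeta_d^{12}=1$. All the lattices span the same $\Q$-plane $V$. Hence $\zeta_d$ lies in the group $\mu$ of roots of unity preserving $V$.

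If $\mu=\{\pm1\}$, then $x=x'$. So $\mu$ has order $4$ or $6$, and $\OO:=\Z[\mu]$ is $\Z[i]$ or $\Z[\rho]$. We call a lattice in $V$ or in $V\otimes\Q_\ell$ {\it stable} if $\mu$ preserves it. Since $\mu/\{\pm1\}$ has prime order, the stabilizer in $\mu$ of an unstable lattice is $\{\pm1\}$.

\step2 Let $\ell$ be any prime, not necessarily dividing $N$. The lattices $L_d\otimes\Z_\ell$ and $L'_d\otimes\Z_\ell$ depend only on $v_\ell(d)$. Call a pair $(\ell,a)$ with $0\le a\le v_\ell(N)$ unstable if $L_{\ell^a}\otimes\Z_\ell$ is unstable. For such a pair, all $\zeta_d$ with $v_\ell(d)=a$ have the same class $\zeta(\ell,a)$ in $\mu/\{\pm1\}$.

Suppose that one $\zeta\in\mu$ represents the classes of all unstable pairs. Then $L'_d=\zeta L_d$ holds at every prime and for every $d$, so $x=x'$. Thus at least two classes occur. On the other hand, two unstable pairs $(\ell,a)$ and $(\ell',a')$ with $\ell\neq\ell'$ have the same class, as we see by taking $d=\ell^a\ell'^{\,a'}$. If unstable pairs occurred at two different primes, all classes would therefore coincide. So all unstable pairs belong to a single prime $\ell$.

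Choose unstable pairs $(\ell,a)$ and $(\ell,a+n)$ with different classes, with $n\ge1$ and with no unstable pair between them. Put $\Lambda_t=L_{\ell^{a+t}}$. Then $\Lambda_1,\dots,\Lambda_{n-1}$ are stable, while $\Lambda_0$ and $\Lambda_n$ are not. The corresponding segments of our two chains are
\begin{equation}\label{segments}
y=(\Lambda_0,\Lambda_1,\dots,\Lambda_{n-1},\Lambda_n),\qquad
y'=(\alpha\Lambda_0,\Lambda_1,\dots,\Lambda_{n-1},\beta\Lambda_n),
\end{equation}
with $\alpha,\beta\in\mu$ and $\alpha\ne\pm\beta$. They are distinct points of $Y_0(\ell^n)$, because a homothety between them would be equal both to $\pm\alpha$ and to $\pm\beta$. By \eqref{rescale},
\begin{equation}\label{same}
\Phi_{\ell^n}(y)=\Phi_{\ell^n}(y').
\end{equation}
In particular, $\ell^n$ is not one of the levels in Fact \ref{small}.

\step3 If $n=1$, then $\Lambda_1$ and $(\beta/\alpha)\Lambda_1$ are different sublattices of index $\ell$ in $\Lambda_0$. Then $\Lambda_0=\Lambda_1+(\beta/\alpha)\Lambda_1=\OO\Lambda_1$ is stable, which is false. So $n\ge2$. The stable lattices $\Lambda_1\supset\Lambda_{n-1}$ are $\OO$-modules of rank one, hence $\OO$ has an ideal with cyclic quotient of order $\ell^{n-2}$. Therefore $n=2$ if $\ell$ is inert in $\OO$, and $n\le3$ if $\ell$ is ramified.

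\step4 There are three cases.

\smallskip\noindent
{\bf Case $\ell\le3$.} The primes $2$ and $3$ do not split in $\OO$. So $\ell^n\in\{4,8,9,27\}$, contrary to Step 2.

\smallskip\noindent
{\bf Case $\ell\ge5$ inert.} Put $k=6$ if $\OO=\Z[i]$ and $k=4$ if $\OO=\Z[\rho]$. Then $24\mid k(\ell+1)$, so $F=(\eta\eta_\ell)^k$ lies in $M_k(\ell)$ and $u=F(z)/F(\ell z)$ lies in $U(\ell^2)$. Since $\Lambda_1$ is stable, \eqref{segments} gives
\[
u(y')=\frac{F(\alpha\Lambda_0,\alpha\Lambda_1)}{F(\beta\Lambda_1,\beta\Lambda_2)}=(\beta/\alpha)^k\,u(y).
\]
But $\pm1$ are the only $k$-th roots of unity in $\mu$. This contradicts \eqref{same}.

\smallskip\noindent
{\bf Case $\ell\ge5$ split.} Let $M$ be the prime-to-$\ell$ part of $N$. The lattices $L_{\ell^{a+1}}\supset L_{\ell^{a+1}M}$ are stable, so $\OO$ has an ideal with cyclic quotient of order $M$. Its product with a suitable power of a prime ideal over $\ell$ has cyclic quotient of order $N$. Thus $\Gamma_0(N)$ has an elliptic point. Since $N$ is not exceptional and $n\ge2$, we get $\ell^n=25$, again contrary to Step 2.
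\end{proof}

\begin{theorem}\label{multiple}
Every non-exceptional multiple of a good level is good. In particular, every non-exceptional level divisible by $2,3,5,7$ or $13$ is good, and every multiple of $4$ is good.
\end{theorem}

\begin{proof}
Let $M$ be good, $M\mid N$ and $d\mid N$. Put $m=\gcd(d,M)$ and $\delta=d/m$, so that $\delta M=\lcm(d,M)$ divides $N$. Since $j_m\in R(M)=A(M)$, \eqref{rescale} shows that $j_d\in A(N)$. So $\Phi_N$ is injective by Theorem \ref{rigid}.

Let $x\in Y_0(N)$ be represented by $z_0\in\HH$. If $j(dz_0)\notin\{0,1728\}$ for some $d\mid N$, then $j_d$ has non-zero derivative at $z_0$ and is a local coordinate at $x$. Otherwise every $L_d$ has an automorphism other than $\pm1$. As the $L_d$ are commensurable, they are all modules over the same ring $\Z[i]$ or $\Z[\rho]$. Then $z_0$ has the same stabilizer in $\Gamma_0(N)$ as in $\SL_2(\Z)$, and $j$ is a local coordinate at $x$. Now apply Fact \ref{criterion}. The last assertions follow from Fact \ref{small}.
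\end{proof}

\section{Double points of the eta map}

We show that the exceptional levels really are exceptions. Fix a prime $\ell\ge5$ and put $\kappa=(\ell-1)/2$. By Fact \ref{newman}, $f=\eta^\ell/\eta_\ell$ has weight $\kappa$ and character $\leg{\cdot}{\ell}$ for $\Gamma_0(\ell)$. We use its conjugates, familiar from the classical theory of multiplier equations. For a row vector $v\in\mathbb{F}_\ell^2\setminus\{0\}$, set $F_v=f|_\kappa\gamma$, where $\gamma\in\SL_2(\Z)$ has bottom row $v$ modulo $\ell$. This is well defined, and
\begin{equation}\label{Fv}
F_v|_\kappa\gamma=F_{v\gamma}\quad(\gamma\in\SL_2(\Z)),\qquad F_{sv}=\leg s\ell F_v\quad(s\in\mathbb{F}_\ell^\times).
\end{equation}
The transformation law of $\eta$ under $w\mapsto-1/w$ gives a constant $C\ne0$ with
\begin{equation}\label{Fexplicit}
F_{(0,1)}=f,\qquad F_{(1,t)}(w)=C\,\frac{\eta(w+t)^\ell}{\eta((w+t)/\ell)}\quad(t\in\Z).
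\end{equation}

\begin{fact}\label{node}
Let $N=\ell^nM$ with $n\ge2$ and $\ell\nmid M$. Suppose that $w\in\HH$ and two distinct classes $t,t'\in\mathbb{F}_\ell$ satisfy

{\rm(a)} $w$ is not an elliptic point of $\Gamma_0(N/\ell)$,

{\rm(b)} $F_{(1,mt)}(mw)=F_{(1,mt')}(mw)$ for all $m\mid M$.

\noindent
Then $\Phi_N$ is not injective.
\end{fact}

\begin{proof}
Represent $t,t'$ by multiples of $24$, and put $z=(w+t)/\ell$ and $z'=(w+t')/\ell$. We have $\eta_\delta(z)=\eta_\delta(z')$ for all $\delta\mid N$. This follows from the periodicity of $\eta$ if $\ell\mid\delta$, and from (b) and \eqref{Fexplicit} if $\delta\mid M$.

Suppose that $z'=\sm abcd z$ with a matrix in $\Gamma_0(N)$, and put $\beta=\sm a{\ell b}{c/\ell}d$. Then $T^{-t'}\beta T^t\in\Gamma_0(N/\ell)$ fixes $w$, so it equals $\pm1$ by (a). Hence $\ell b=\pm(t'-t)$, which is impossible.
\end{proof}

\begin{theorem}\label{bad}
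{\rm 1.} No exceptional level is good.

{\rm 2.} A prime power is good if and only if it is a power of $2$, a power of $3$, or one of $5,7,13,25$.
\end{theorem}

\begin{proof}
1. Choose $\tau\in\{0,1\}$ such that $P(x)=x^2-\tau x+1$ has a root modulo $N$. Write $N=\ell^nM$ with $\ell\nmid M$, where either $\ell\ge7$ and $n\ge2$, or $\ell=5$ and $n\ge3$. Then $\ell\equiv1\pmod4$ if $\tau=0$, and $\ell\equiv1\pmod6$ if $\tau=1$. Choose $a\in\Z$ with $M\mid P(a)$ and
\[
a\equiv0\pmod\ell\quad\text{if }\ell\ge7,\qquad a\equiv2\pmod{25}\quad\text{if }\ell=5.
\]
Let $w\in\HH$ be the fixed point of the elliptic element
\[
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}:=\begin{pmatrix}a&-1\\P(a)&\tau-a\end{pmatrix}\in\Gamma_0(M).
\]
We have $c\equiv1\pmod\ell$ if $\ell\ge7$, and $c\equiv5\pmod{25}$ if $\ell=5$. So $\gamma\notin\Gamma_0(N/\ell)$. The stabilizer of $w$ in $\mathrm{PSL}_2(\Z)$ has prime order and is generated by $\gamma$. Hence (a) holds.

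The number $\zeta=cw+d$ is a root of $P$, and the congruence for $\ell$ gives $\zeta^\kappa=\pm1$. We claim that there is $t\in\mathbb{F}_\ell$ such that $s=a+tc$ satisfies $\leg s\ell=\zeta^\kappa$ and $(1,t)$ is not an eigenvector of $\gamma$ modulo $\ell$. The second condition excludes at most two values of $t$, since $\gamma$ is not scalar modulo $\ell$. If $\ell\ge7$, the first condition has $(\ell-1)/2\ge3$ solutions. If $\ell=5$, it holds for all five $t$, since $\leg25=-1=\zeta^2$. This proves the claim.

Write $(1,t)\gamma=s(1,t')$, so that $t'\ne t$. For $m\mid M$, the matrix $\gamma_m=\sm a{mb}{c/m}d\in\SL_2(\Z)$ fixes $mw$ with the same automorphy factor $\zeta$, and $(1,mt)\gamma_m=s(1,mt')$. By \eqref{Fv},
\[
\leg s\ell F_{(1,mt')}(mw)=\zeta^{-\kappa}F_{(1,mt)}(mw).
\]
This is (b).

\smallskip
2. The listed levels are good by Theorem \ref{multiple}. For a prime $p$, the group $U(p)$ is infinite cyclic. So $p$ can be good only if $X_0(p)$ has genus $0$, that is, if $p\in\{2,3,5,7,13\}$. The levels $5^n$ with $n\ge3$ are exceptional. So are the levels $\ell^n$ with $n\ge2$, $\ell\ge7$ and $\ell\not\equiv11\pmod{12}$.

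Finally, let $N=\ell^n$ with $n\ge2$ and $\ell\equiv11\pmod{12}$. Condition (a) holds for every $w$. It is enough to show that the modular function $h=F_{(1,0)}/F_{(1,1)}$ for $\Gamma(\ell)$ takes the value $1$ in $\HH$. Put $r=(\ell^2-1)/24$, an integer prime to $\ell$. For $s\ne0$, \eqref{Fv} and \eqref{Fexplicit} give
\[
F_{(0,s)}=\pm1+\cdots,\qquad F_{(s,st)}=\pm C\,\ee(rt/\ell)\,q^{r/\ell}+\cdots.
\]
For $\gamma\in\SL_2(\Z)$, we have $h\circ\gamma=F_v/F_{v'}$ with linearly independent $v,v'$. So the value of $h$ at a cusp is $0$, $\infty$, or a primitive $\ell$-th root of unity up to sign, and the value $\infty$ occurs. Thus $h$ is non-constant and does not take the value $1$ at any cusp. It therefore takes this value in $\HH$.
\end{proof}

\begin{remark}
For $N=49$, the proof with $a=0$, $t=6$, $t'=2$ shows that the inequivalent points $(\pm3+\sqrt{-3})/14$ have the same image under $\Phi_{49}$. The exceptional levels $147$ and $250$ show that double points are not confined to prime powers or to odd levels.
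\end{remark}

\section{Density of good levels}

Rouse and Webb \cite[Theorem 4]{RW} proved the following for composite $M$. The elements of $U(M)$ with a pole at most at $\infty$ span a subring of finite codimension in the ring of all functions on $X_0(M)$ with a pole at most at $\infty$. Hence $A(M)$ and $R(M)$ have the same field of fractions. By Fact \ref{criterion}, $\Phi_M$ is finite and birational onto its image. This gives:

\begin{fact}\label{finiteS}
For composite $M$ there is a finite set $S\subset Y_0(M)$, containing the elliptic points, with the following property. Every point outside $S$ is alone in its fibre under $\Phi_M$, and $d\Phi_M\ne0$ there.
\end{fact}

One additional prime is enough to remove all these singularities.

\begin{lemma}\label{addprime}
For composite $M$ there are $C\ge M$ and $D\in12\Z_{>0}$ such that $Mp$ is good for every prime $p>C$ with $p\equiv-1\pmod D$.
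\end{lemma}

\begin{proof}
Step 1. Let $\mathcal{S}$ be the finite set of homothety classes of the lattices $L_1$ for the points of $S$. We choose $C,D$ so that the following holds for all $p$ as above.

\smallskip
$(*)$ {\it No two lattices $\Lambda\supset\Lambda'$ with classes in $\mathcal{S}$ have a cyclic quotient of order $p$ or $p^2$.}

\smallskip
It suffices to treat one ordered pair of classes, possibly equal. If they have no complex multiplication, the group of homomorphisms between the two elliptic curves is zero or infinite cyclic. Only a generator can have cyclic kernel. So just one index occurs, and we take $C$ larger than it. Otherwise we may assume that both classes have complex multiplication by orders in the same field $K$. Take $C$ larger than the two conductors and $D$ divisible by the discriminant of $K$. Then $p$ is inert in $K$, and $\Lambda\otimes\Z_p$ and $\Lambda'\otimes\Z_p$ are free of rank one over the discrete valuation ring $\OO_K\otimes\Z_p$. The $p$-part of $\Lambda/\Lambda'$ thus has the form $(\Z/p^a)^2$. This proves $(*)$.

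\step2 For a chain $y=(L_d)\in Y_0(Mp)$, consider the points $\pi(y)=(L_d)_{d\mid M}$ and $\pi'(y)=(L_{pd})_{d\mid M}$ of $Y_0(M)$. By \eqref{rescale}, $\Phi_M\circ\pi$ and $\Phi_M\circ\pi'$ factor through $\Phi_{Mp}$. By $(*)$, one of $\pi(y),\pi'(y)$ lies outside $S$. That point is not elliptic, so the corresponding projection is unramified at $y$. Hence $d\Phi_{Mp}\ne0$ at $y$.

\step3 Let $y=(L_d)$ and $y'=(L'_d)$ have the same images under $\Phi_M\circ\pi$ and under $\Phi_M\circ\pi'$. We claim that $\pi(y)=\pi(y')$ and $\pi'(y)=\pi'(y')$. The involution $(L_1\supset L_{Mp})\mapsto(L_p\supset pL_M)$ exchanges $\pi$ and $\pi'$, so we may assume $\pi(y)\notin S$. Then $\pi(y)=\pi(y')$, and we arrange $L_d=L'_d$ for $d\mid M$. If $L_p=L'_p$, then $y=y'$, because $L_{pd}=L_p\cap L_d$. Otherwise $L_p/pL'_p$ is cyclic of order $p^2$. By $(*)$, one of $\pi'(y),\pi'(y')$ lies outside $S$, so these two points are equal. This proves the claim.

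Thus $\Phi_{Mp}(y)=\Phi_{Mp}(y')$ implies $j_d(y)=j_d(y')$ for all $d\mid Mp$. Since $p\equiv-1\pmod{12}$, the group $\Gamma_0(Mp)$ has no elliptic points. So $y=y'$ by Theorem \ref{rigid}, and $Mp$ is good by Fact \ref{criterion}.
\end{proof}

At the cusps we shall also need the number
\[
\nu(N):=\gcd\Bigl\{\frac{p-1}{\gcd(12,p-1)}\ :\ p\mid N,\ p\text{ prime}\Bigr\}.
\]
It equals $1$ if $N$ is divisible by $2,3,5,7$ or $13$.

\begin{theorem}\label{density}
Let $\mathcal{N}$ be the set of good levels $N$ such that $\nu(N)=1$ and $\Gamma_0(N)$ has no elliptic points. Then $\mathcal{N}$ has natural density one.
\end{theorem}

\begin{proof}
Fix a composite $M$ and a prime $p_1\mid M$. In Lemma \ref{addprime} we may assume that $12(p_1-1)\mid D$. For the primes $p$ of that lemma, $\gcd(12,p-1)=2$ and $(p-1)/2$ is prime to $p_1-1$. So $\nu(Mp)=1$. No multiple of $Mp$ has elliptic points, and by Theorem \ref{multiple} they all belong to $\mathcal{N}$.

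The sum of $1/p$ over these primes diverges, so the integers divisible by none of them have density zero. Hence, for each composite $M$, the multiples of $M$ outside $\mathcal{N}$ have density zero. An integer with no composite divisor $\le B^2$ has at most one prime factor $\le B$. The integers with the latter property have density
\[
\prod_{p\le B}\Bigl(1-\frac1p\Bigr)\cdot\Bigl(1+\sum_{p\le B}\frac1{p-1}\Bigr),
\]
which tends to $0$ as $B\to\infty$.
\end{proof}

\section{Cusps and holomorphic eta-quotients}

Fix $N>1$ and put $X=X_0(N)$. The cusps of $X$ are the classes of the reduced fractions $a/d$ with $d\mid N$, where $a$ matters modulo $\gcd(d,N/d)$. Let $P_d$ be the set of cusps with denominator $d$. Thus $P_N=\{\infty\}$.

Take $\gamma=\sm abd{a'}\in\SL_2(\Z)$ and $\delta\mid N$, and put $A=\gcd(\delta,d)$ and $C=\delta/A$. Writing $\sm\delta001\gamma$ as the product of an element of $\SL_2(\Z)$ and a matrix $\sm AB0C$, we obtain
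\begin{equation}\label{expansion}
\Delta_\delta|_{12}\gamma=C^{-12}\,\ee(B/C)\,q^{A/C}+\cdots,\qquad (d/A)B\equiv a'\pmod C.
\end{equation}
The cusp has width $N/\gcd(d^2,N)$. This gives Ligozat's formula \cite{Li} for the order of $g=\prod\eta_\delta^{r_\delta}$ at every point of $P_d$:
\begin{equation}\label{order}
\ord_d(g)=\frac1{24}\sum_{\delta\mid N}m_d(\delta)\,r_\delta,\qquad
m_d(\delta)=\prod_{p\mid N}p^{\max(\alpha,\,n-\alpha)-|\alpha-\beta|}.
\end{equation}
Here $n,\alpha,\beta$ are the exponents of $p$ in $N,d,\delta$. We write $\dv g$ for the resulting $\Q$-divisor on $X$.

\begin{fact}\label{cusps}
Let $d\mid N$.

{\rm 1.} There are holomorphic products $G_d$ and $E$ of integral powers of the $\Delta_\delta$ $(\delta\mid N)$, of positive weight, such that $G_d$ vanishes exactly at the cusps outside $P_d$, and $E$ vanishes exactly at $\infty$.

{\rm 2.} The elements $u\in U(N)$ with $\ord_d(u)=0$ separate the points of $P_d$.

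{\rm 3.} If $\nu(N)=1$, there is $u\in U(N)$ with $\ord_d(u)=1$.
\end{fact}

\begin{proof}
1. This is known (\cite{RW}, \cite{Bh}). Up to a scaling of its rows, the matrix $(m_d(\delta))$ is the tensor product of the matrices $(p^{-|\alpha-\beta|})_{0\le\alpha,\beta\le n}$, of determinant $(1-p^{-2})^n$. So it is invertible. We solve for the prescribed orders and clear denominators. A non-zero holomorphic modular form with a zero has positive weight.

2. Let $p\mid N$ and suppose that $s=\min(\alpha,n-\alpha)$ is positive. By \eqref{expansion}, the function $\Delta_{p^{\alpha+s}}/\Delta_{p^{\alpha-s}}\in U(N)$ has order $0$ on $P_d$. Its value at $a/d$ is $p^{-12s}\ee(B/p^s)$, where $a(d/p^\alpha)B\equiv1\pmod{p^s}$. This value determines $a$ modulo $p^s$. Varying $p$, we determine $a$ modulo $\gcd(d,N/d)$.

3. For $p\mid N$, the function $u=(\eta_p/\eta)^{24/\gcd(12,p-1)}$ belongs to $U(p)$. At each prime dividing $N$, the exponent in \eqref{order} is $0$ at one end of the range $0\le\beta\le n$, and is $1$ at the neighbouring value. So there is $\delta$ with $p\delta\mid N$ and $\{m_d(\delta),m_d(p\delta)\}=\{1,p\}$. Then $u(\delta z)\in U(N)$ has order $\pm(p-1)/\gcd(12,p-1)$ on $P_d$. These numbers have greatest common divisor $\nu(N)$.
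\end{proof}

For an eta-quotient $g$ of level $N$, set
\[
M(g):=\{gh\ :\ h\in R(N),\ gh\text{ has no pole at the cusps}\}=g\cdot H^0(X,\lfloor\dv g\rfloor).
\]
Since $g$ has no zero in $\HH$, we have $M(g)=M_k(N,\chi)$ whenever $g\in M_k^!(N,\chi)$.

\begin{theorem}\label{large}
Let $N$ be good with $\nu(N)=1$, and let $g$ be an eta-quotient of level $N$.

{\rm 1.} For all large $m$, the space $M(g\Delta^m)$ is spanned by the holomorphic eta-quotients in $g\Delta^mU(N)$.

{\rm 2.} Every element of $gR(N)$ with a pole at most at $\infty$ is a sum of eta-quotients in $gU(N)$ with a pole at most at $\infty$.
\end{theorem}

\begin{proof}
Step 1. We embed $X$ by holomorphic eta-quotients. Let $\mathcal{B}\subset U(N)$ be a finite set which generates $U(N)$ and contains $1$ and the functions of Fact \ref{cusps}, parts 2 and 3, for all $d$. Let $12w$ be a common multiple of the weights of the $G_d$, and replace each $G_d$ by its power of weight $12w$. Let $W\subset M(\Delta^w)$ be the span of the holomorphic eta-quotients in $\Delta^wU(N)$. If $w$ is large, then $W$ contains
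\[
u\Delta^w\quad(u\in\mathcal{B})\qquad\text{and}\qquad uG_d\quad(u\in\mathcal{B},\ \ord_d(u)\ge0).
\]
We view $W$ as a space of sections of $\OO_X(H)$, where $H=\dv\Delta^w$. The $G_d$ have no common zero, so $W$ defines a morphism $\iota$ from $X$ to a projective space $\mathbb{P}$.

The section $\Delta^w$ separates $Y_0(N)$ from the cusps, and the $G_d$ separate the sets $P_d$ from each other. The sections $u\Delta^w$ separate points and tangent vectors of $Y_0(N)$, since $N$ is good. The sections $uG_d$ do the same on $P_d$, by Fact \ref{cusps}. So $\iota$ is a closed embedding.

\step2 We prove 1. After replacing $g$ by each of $g,g\Delta,\dots,g\Delta^{w-1}$, we may assume that $w\mid m$. By Fact \ref{cusps}, part 3, there are $u_d\in U(N)$ with $0\le\ord_d(gu_d)<1$. Choose $n_0$ so large that all $s_d=gu_dG_d^{n_0}$ are holomorphic. They are sections of $\mathcal{L}=\OO_X(\lfloor\dv g\rfloor+n_0H)$. As such, $s_d$ has the divisor $\lfloor\dv s_d\rfloor$, which avoids $Y_0(N)$ and $P_d$. So the $s_d$ define a surjection of coherent sheaves
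\[
\bigoplus_{d\mid N}\OO_{\mathbb{P}}\longrightarrow\iota_*\mathcal{L}.
\]
By Serre's vanishing theorem for its kernel (\cite[III, 5.2]{Ha}), the twist by $\OO_{\mathbb{P}}(n)$ is surjective on global sections for all large $n$. That is,
\[
M(g\Delta^{(n_0+n)w})=\sum_{d\mid N}s_d\,W^n.
\]
The right hand side is spanned by holomorphic eta-quotients of the required kind.

\step3 We deduce 2, as in \cite{RW}. Let $f\in gR(N)$ have a pole at most at $\infty$. We have $E\in\Delta^eU(N)$ for some $e>0$, and $fE^m\in M(g\Delta^{em})$ for all large $m$. Apply 1 and divide by $E^m$.
\end{proof}

\begin{remark}
Some condition like $\nu(N)=1$ is needed. If all primes dividing $N$ are $\equiv1\pmod5$, an eta-quotient of weight $k$ has $24\ord_N\equiv2k\pmod5$. For $5\nmid k$, all the holomorphic ones then vanish at $\infty$. For prime powers this obstruction appears in \cite{Ki}.
\end{remark}

\section{Holomorphic eta-quotients of a fixed weight}

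Mersmann's theorem (\cite{Me}; see \cite{Bh} for a published proof) says the following. In each weight, only finitely many holomorphic eta-quotients are neither a proper rescaling of an eta-quotient nor a product of two non-constant holomorphic eta-quotients. A non-constant holomorphic eta-quotient has weight at least $1/2$. So we have:

\begin{fact}\label{mersmann}
For each $k>0$ there is a finite set $\mathcal{G}$ of non-constant holomorphic eta-quotients such that every holomorphic eta-quotient of weight $k$ has the form
\begin{equation}\label{factor}
g_1(d_1z)\cdots g_s(d_sz),\qquad s\le2k,\quad g_i\in\mathcal{G},\quad d_i\in\Z_{>0}.
\end{equation}
\end{fact}

Let $L=L(k)$ be a common level of $\theta$ and of the elements of $\mathcal{G}$. Let $\sigma_0(N)$ be the number of divisors of $N$.

\begin{theorem}\label{fixedweight}
Let $k\ge2$ be an even integer.

{\rm 1.} There are $O_k(\sigma_0(N)^{2k})$ holomorphic eta-quotients of weight $k$ and level $N$. Their span contains $M_k(N)$ for only finitely many $N$.

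{\rm 2.} If $\ell^2\mid N$ for a prime $\ell\nmid6L$, then some element of $M_k(N)$ is not a sum of holomorphic eta-quotients of any levels.
\end{theorem}

\begin{proof}
1. Suppose that the product \eqref{factor} has level $N$. Join two indices if some $\eta_\delta$ occurs in both of the corresponding factors. The product over a connected component has positive weight, so some $\eta_\delta$ occurs in it with a non-zero exponent. No other component involves this $\eta_\delta$, hence $\delta\mid N$. Following a path in the component, we see that each of its $d_i$ equals $\delta a/b$ with $a,b\mid L^{2k}$. So there are $O_k(\sigma_0(N))$ choices for each factor, which proves the bound. On the other hand, the dimension formula \cite[\S3.5]{DS} gives $\dim M_k(N)\ge N/12-O(\sigma_0(N))$, and $\sigma_0(N)=N^{o(1)}$.

\smallskip
2. For a holomorphic modular form $f$ of weight $k'$ and for $r\in\Q$, put
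\[
f[r]:=\lim_{y\downarrow0}y^{k'}f(r+iy).
\]
This is a non-zero multiple of the constant term of $f$ at the cusp $r$. It is multiplicative in $f$, and its value for the form $f(dz)$ is $d^{-k'}f[dr]$. Choose an integer $a$ with $a\equiv1\pmod{576L}$ and $a\equiv4\pmod\ell$. For every $d$, the Gauss sum
\[
\theta[d/\ell]=\frac1{\ell\sqrt2}\sum_{n\bmod\ell}\ee(dn^2/\ell)
\]
is non-zero and equal to $\theta[da/\ell]$.

Let $g\in\mathcal{G}$ have weight $k'$. By Fact \ref{newman}, part 2, the function $g/\theta^{2k'}$ is invariant under $\Gamma(576L)$. The cusps $d/\ell$ and $da/\ell$ are equivalent under this group, since in lowest terms they have equal denominators and congruent numerators. Hence $g[da/\ell]=g[d/\ell]$. By Fact \ref{mersmann}, every holomorphic eta-quotient $f$ of weight $k$ satisfies $f[a/\ell]=f[1/\ell]$.

However, $1/\ell$, $a/\ell$ and $\infty$ are three inequivalent cusps of $\Gamma_0(\ell^2)$. So some Eisenstein series in $M_k(\ell^2)\subset M_k(N)$ vanishes at $1/\ell$ but not at $a/\ell$.
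\end{proof}

\section{Ono's problem}

The problem is stated in \cite{On} as follows.

\medskip\noindent
{\bf Problem 1.68.} {\it Classify the spaces of modular forms which are generated by eta-quotients.}

\medskip
We first give the answer when the level of the eta-quotients is not prescribed.

\begin{theorem}\label{ono}
Let $k\in\frac12\Z$, let $\chi$ be a Dirichlet character modulo $N$, and put $N'=\lcm(4,N)$.

{\rm 1.} If $\chi$ is real, then every $f\in M_k^!(N,\chi)$ is a sum of eta-quotients of level $N'$ lying in $M_k^!(N',\chi)$. If $f\in M_k(N,\chi)$, they can be chosen with a pole at most at $\infty$. If, in addition, $k$ exceeds a bound depending only on $N$, they can be chosen holomorphic.

{\rm 2.} If $\chi$ is not real, then no non-zero element of $M_k^!(N,\chi)$ is a sum of eta-quotients.

{\rm 3.} A function $f$ on $\HH$ is a sum of eta-quotients if and only if $f(24z)$ is a finite sum of elements of spaces $M_{k'}^!(M,\psi)$ with real characters $\psi$.
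\end{theorem}

\begin{proof}
1. We may assume $f\ne0$. Then $\chi\chi_{-1}^k$ (if $k\in\Z$) or $\chi$ (if $k\notin\Z$) is an even real character modulo $N'$. So it equals $\chi_d$ for a squarefree $d>0$. The conductor of $\chi_d$ is $d$ if $d\equiv1\pmod4$ and $4d$ otherwise. In both cases $4d\mid N'$. By Fact \ref{newman}, the eta-quotient
\[
g=\theta^{2k-1}\theta_d
\]
has level $N'$ and lies in $M_k^!(N',\chi)$. Hence $f/g\in R(N')$, and $R(N')=A(N')$ by Theorem \ref{multiple}. This is the first assertion. The other two follow from Theorem \ref{large}, because $\nu(N')=1$ and $M_{k+12m}(N',\chi)=M(g\Delta^m)$, and because there are only finitely many $\chi$ and classes of $k$ modulo $12$.

\smallskip
2. The form $f(24z)$ has the character $\chi\chi_6^{2k}$, which is not real. If $f$ is a sum of eta-quotients, then $f(24z)$ is also a sum of forms with real characters, by Fact \ref{newman}. Linear independence gives $f=0$.

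\smallskip
3. The condition is necessary by Fact \ref{newman}. For the converse, we may assume that $f(24z)$ is a single non-zero form of weight $k'$ with a real character $\psi$. As in 1, we choose $d$ such that, for $g=\theta^{2k'-1}\theta_d$, the form $g(24z)$ has the character $\psi$. Put $h=f/g$ and $v=\eta/\theta_2$. Then $h(24z)$ and $v(24z)=\eta_{24}/\theta_{48}$ lie in $R(24M)$ for some multiple $M$ of $24$. So $h$ and $v$ are invariant under
\[
\Gamma'=\bigl\{\sm abc{d'}\in\Gamma_0(M)\ :\ 24\mid b\bigr\}.
\]
Every unit modulo $24$ has square $1$. Therefore $\sm abc{d'}\mapsto bd'$ is a homomorphism $\Gamma_0(M)\to\Z/24$. It has kernel $\Gamma'$ and sends $T$ to $1$. Accordingly $h=\sum_{n=0}^{23}h_n$, where the $h_n$ are modular functions for $\Gamma'$, holomorphic on $\HH$, with $h_n(z+1)=\ee(n/24)h_n(z)$. Since $v(z+1)=\ee(1/24)v(z)$, we have $h_nv^{-n}\in R(M)=A(M)$. Thus $f=\sum_ngv^n\cdot(h_nv^{-n})$ is a sum of eta-quotients.
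\end{proof}

\begin{remark}
All characters modulo $N$ are real exactly when $N\mid24$. So all modular forms of integral weight for $\Gamma_1(N)$ are sums of eta-quotients if and only if $N\mid24$. By part 3, the same holds for $\Gamma(N)$.
\end{remark}

Now we keep the level fixed. Call an even integer $k$ {\it admissible} for $N$ if $2e\mid k$ for every order $e\in\{2,3\}$ of an elliptic point of $\Gamma_0(N)$. If there are no elliptic points, every even $k$ is admissible.

\begin{theorem}\label{fixedlevel}
{\rm 1.} Suppose that $N$ is divisible by $2,3,5,7$ or $13$ and is not exceptional, or that $N$ belongs to the set $\mathcal{N}$ of density one in Theorem \ref{density}. Let $k$ be admissible. Then

{\rm(i)} every element of $M_k^!(N)$ with a pole at most at $\infty$ is a sum of eta-quotients of level $N$ with a pole at most at $\infty$,

{\rm(ii)} if $k$ exceeds a bound depending only on $N$, then $M_k(N)$ is spanned by holomorphic eta-quotients of level $N$.

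{\rm 2.} Let $N>1$ and let $k\ge2$ be even. If $N$ is exceptional, or if $k$ is not admissible, then some element of $M_k(N)$ is not a sum of eta-quotients of level $N$.
\end{theorem}

\begin{proof}
1. The level $N$ is good and $\nu(N)=1$. By Theorem \ref{large}, we only need one eta-quotient of level $N$ in $M_k^!(N)$ (cf.\ \cite{RW}). The even weights for which one exists form a group containing $12$. If there is no elliptic point of order $2$, then $N$ is divisible by $4$ or by a prime $p\equiv3\pmod4$. The group then contains $6$, by $\theta^{12}$ or $(\eta\eta_p)^6$. If there is none of order $3$, then $N$ is divisible by $9$ or by a prime $p\equiv2\pmod3$. The group then contains $8$, by $\eta^{24}/\eta_3^8$ or $(\eta\eta_p)^8$. So it contains every admissible $k$.

\smallskip
2. The space $M_k(N)$ is non-zero. Suppose that it consists of sums of eta-quotients of level $N$. Then $M_k^!(N)$ contains such an eta-quotient $g$, and $M_k(N)\subset gA(N)$. As $g$ does not vanish at the elliptic points, $k$ is admissible. So $N$ is exceptional. In particular $N$ is composite, and $X_0(N)$ has at least $3$ cusps. If $\mathfrak{g}$ is its genus, the genus formula gives
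\[
\deg\dv g=\frac k{12}\,[\SL_2(\Z):\Gamma_0(N)]\ \ge\ 2\mathfrak{g}-2+\#\{\text{cusps}\}\ \ge\ 2\mathfrak{g}+1.
\]
So the integral divisor $\dv g$ is very ample, and its sections lie in $A(N)$. Then $N$ is good by Fact \ref{criterion}, contrary to Theorem \ref{bad}.
\end{proof}

\section{Concluding Remarks}

The question in weight $0$ is older than Ono's formulation. Newman \cite{Ne} built modular functions for $\Gamma_0(N)$ out of eta-quotients, and expected that for composite levels they span all functions with a pole only at $\infty$. The question returned in the algorithmic theory of Ramanujan-type identities, where the levels $49$ and $121$ were recognized as failures (see \cite{Ra}, \cite{HPR}). A positive answer implies that $N$ is good. So Theorem \ref{bad} and Theorem \ref{fixedlevel} with $k=0$ decide Newman's question for all prime powers and for all levels divisible by $2,3,5,7$ or $13$, and answer it positively for almost all levels.

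Kilford \cite{Ki} noted that only real characters can occur, which is the easy half of Theorem \ref{ono}. He treated several groups of level at most $7$ by explicit identities. For general $N$ he used the fact that $j$ and $j_N$ generate the function field of $X_0(N)$, and obtained rational functions in eta-quotients of level $4N$. The plane curve parametrized by $(j,j_N)$ is singular, and this is the source of the denominators. Theorem \ref{rigid} removes them by using the whole chain of lattices together with its discriminants.

Rouse and Webb \cite{RW} proved the finite codimension theorem used in \S5. They also verified assertion (i) of Theorem \ref{fixedlevel} by computer for all composite $N\le300$ without elliptic points, except $121$ and $209$, where they expected it to fail. Neither of these two numbers is divisible by $2,3,5,7$ or $13$, as Theorem \ref{fixedlevel} requires. Eta-quotients of prime and semiprime level are studied further in \cite{AJK} and \cite{AAHOS}.

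For holomorphic eta-quotients of a fixed weight, Bhattacharya \cite{Bh} and Rouse and Webb \cite{RW} compared their number with the dimension of $M_k(N)$. They obtained finiteness under a bound on the number of divisors, or of prime divisors, of $N$. Theorem \ref{fixedweight} uses the same comparison and needs no such bound. With $k=2$ it shows that the graded ring of modular forms for $\Gamma_0(N)$ is generated by eta-quotients of level $N$ for only finitely many $N$. By \cite{RW}, there are $121$ such levels up to $500$.

Two questions about fixed levels are not answered here. First, we have no criterion for the goodness of an individual non-exceptional level which is prime to $2\cdot3\cdot5\cdot7\cdot13$ and is not a prime power. Theorem \ref{density} covers all such levels outside a set of density zero, but it does not decide $N=209$. Secondly, we have not made the bounds on the weight in Theorems \ref{ono} and \ref{fixedlevel} explicit, nor listed the finite sets of levels in Theorem \ref{fixedweight}.

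\begin{thebibliography}{99}

\bibitem{AAHOS}
Michael Allen, Nicholas Anderson, Asimina Hamakiotes, Ben Oltsik, and Holly Swisher.
\newblock Eta-quotients of prime or semiprime level and elliptic curves.
\newblock {\em Involve}, 13(5):879--900, 2020.

\bibitem{AJK}
Allison Arnold-Roksandich, Kevin James, and Rodney Keaton.
\newblock Counting eta-quotients of prime level.
\newblock {\em Involve}, 11(5):827--844, 2018.

\bibitem{Bh}
Soumya Bhattacharya.
\newblock Finiteness of simple holomorphic eta quotients of a given weight.
\newblock {\em Adv. Math.}, 308:879--895, 2017.

\bibitem{DS}
Fred Diamond and Jerry Shurman.
\newblock {\em A first course in modular forms}.
\newblock Graduate Texts in Mathematics 228. Springer, 2005.

\bibitem{Ha}
Robin Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem{HPR}
Ralf Hemmecke, Peter Paule, and Silviu Radu.
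\newblock Construction of modular function bases for $\Gamma_0(121)$ related to $p(11n+6)$.
\newblock {\em Integral Transforms Spec. Funct.}, 32:512--527, 2021.

\bibitem{Ki}
L.~J.~P. Kilford.
\newblock Generating spaces of modular forms with $\eta$-quotients.
\newblock {\em JP J. Algebra Number Theory Appl.}, 8(2):213--226, 2007.

\bibitem{Li}
G\'erard Ligozat.
\newblock {\em Courbes modulaires de genre $1$}.
\newblock M\'em. Soc. Math. France 43, 1975.

\bibitem{Ma}
Robert~S. Maier.
\newblock On rationally parametrized modular equations.
\newblock {\em J. Ramanujan Math. Soc.}, 24(1):1--73, 2009.

\bibitem{Me}
G.~Mersmann.
\newblock {\em Holomorphe $\eta$-Produkte und nichtverschwindende ganze Modulformen f\"ur $\Gamma_0(N)$}.
\newblock Diplomarbeit, Universit\"at Bonn, 1991.

\bibitem{Ne}
Morris Newman.
\newblock Construction and application of a class of modular functions. II.
\newblock {\em Proc. London Math. Soc. (3)}, 9:373--387, 1959.

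\bibitem{On}
Ken Ono.
\newblock {\em The web of modularity: arithmetic of the coefficients of modular forms and $q$-series}.
\newblock CBMS Regional Conference Series in Mathematics 102. Amer. Math. Soc., 2004.

\bibitem{Ra}
Cristian-Silviu Radu.
\newblock An algorithmic approach to Ramanujan--Kolberg identities.
\newblock {\em J. Symbolic Comput.}, 68:225--253, 2015.

\bibitem{RW}
Jeremy Rouse and John~J. Webb.
\newblock On spaces of modular forms spanned by eta-quotients.
\newblock {\em Adv. Math.}, 272:200--224, 2015.

\bibitem{Sh}
Goro Shimura.
\newblock On modular forms of half integral weight.
\newblock {\em Ann. of Math. (2)}, 97:440--481, 1973.

\end{thebibliography}

\end{document}
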